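# When are branching–coalescing random walks Pfaffian?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garrod, Tribe and Zaboronski proved that branching–coalescing random walks on $\mathbb Z$ form a Pfaffian point process at each fixed time if the rates satisfy $p\ell=qr$. They suggested that this condition is necessary. We prove that it is: if $p,q>0$ and $p\ell\ne qr$, no Pfaffian kernel exists at any positive time, from any nonempty initial condition. We also find the exact criterion for site-dependent rates, and extend the Pfaffian formula to time-dependent rates with single-particle immigration.

## 1. Results

We identify $\eta\in\{0,1\}^{\mathbb Z}$ with its set of occupied sites. A particle at $x$ jumps to $x+1$ at rate $p_x$ and to $x-1$ at rate $q_x$. It places a copy of itself at $x+1$ at rate $r_x$ and at $x-1$ at rate $\ell_x$. Particles on the same site coalesce instantly. Rates are nonnegative and bounded, initial conditions are deterministic, and $\mathcal L$ denotes the generator.

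A random configuration is *Pfaffian* if there is a complex skew-symmetric matrix $\mathbf K$, indexed by $\mathbb Z\times\{0,1\}$, with
$$\mathbb E\prod_{x\in S}\eta(x)=\operatorname{Pf}\mathbf K_S\qquad\text{for all finite }S\subset\mathbb Z .$$
Here $\mathbf K_S$ is the restriction to $S\times\{0,1\}$. We write $\mathbf J$ for the block-diagonal kernel with blocks $\begin{pmatrix}0&1\\-1&0\end{pmatrix}$.

### Previous work

Without branching, the Pfaffian property was proved in [2] for Brownian motions and in [3] for inhomogeneous walks. Recent extensions, also without branching, treat time-inhomogeneous dynamics [4], entrance laws [5], and the ring, where the correlations are combinations of two Pfaffians [6].

With branching, the main result is Theorem 1 of Garrod, Tribe and Zaboronski [1]. For constant rates with $p\ell=qr$ and $p,q>0$, and in the totally asymmetric cases, $\eta_t$ is Pfaffian. Their Remark 1.2 says that the restriction "seems to be necessary". Their Remark 2.3 reports a sufficient condition for site-dependent rates from Garrod's thesis. I know of no earlier converse. The difficulty is that the failure of one formula does not exclude other kernels.

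### New results

**Theorem 1.** *Let the rates be constant and let $t>0$.*

*(a) If $p\ell=qr$, then $\eta_t$ is Pfaffian for every initial condition.*

*(b) Let $p\ell\ne qr$. If $p,q>0$, then $\eta_t$ is Pfaffian for no nonempty initial condition. If $pq=0$, it is Pfaffian for no finite nonempty one. In these cases the correlation functions are not even of the form $\sum_{i=1}^c a_i\operatorname{Pf}\mathbf K^{(i)}_S$.*

Part (a) is known [1, 3], apart from the easy case $p=q=0$. Part (b) is the main result.

**Theorem 2.** *Suppose $p_x,r_x>0$ for all $x$. The following are equivalent.*

*(i) $\eta_t$ is Pfaffian for all $t$ and all initial conditions.*

*(ii) For some $t>0$, $\eta_t$ is Pfaffian for every one-particle initial condition.*

*(iii) For all $x$, $\;p_x\ell_x=q_xr_x\;$ and $\;\ell_x+r_x=r_{x-1}+\ell_{x+1}$.*

The new implication is (ii)⇒(iii). I have not seen Garrod's thesis and claim no novelty for (iii)⇒(i), which is a special case of the next theorem.

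**Theorem 3.** *Let single particles also immigrate at $x$ at rate $m_x$. Let all rates be continuous in time and uniformly bounded on bounded time intervals. Suppose there are $C^1$ functions $\theta_x(t)\in(0,1]$ with*
$$p_x=\theta_x(p_x+r_x),\qquad q_x=\theta_x(q_x+\ell_x),\qquad \ell_x+r_x-r_{x-1}-\ell_{x+1}=2m_x+\dot\theta_x/\theta_x .\tag{1}$$
*Put $\phi_x=\theta_x(t)^{-1/2}$ and $K_t(y,z)=\mathbb P(\eta_t\cap[y,z)=\emptyset)\prod_{y\le x<z}\phi_x$. Then $\eta_t$ is Pfaffian with kernel $\mathbf J-\mathbf H$, where $\mathbf H$ is skew-symmetric and*
$$\mathbf H\big((x,i),(x',j)\big)=(\phi_x\phi_{x'})^{-1/2}K_t(x+i,x'+j)$$
*for $(x,i)<(x',j)$ in lexicographic order.*

For example, (1) holds for constant $p,q,m>0$ with $r/p=\ell/q=e^{2mt}-1$.

Section 2 proves the positive statements. Section 3 gives a rank bound satisfied by every Pfaffian process. Sections 4–7 show how it fails, and Section 8 assembles the proofs.

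## 2. Duality and sufficiency

Write a finite set as $A=\bigcup_{i=1}^n[y_{2i-1},y_{2i})$ with $y_1<\dots<y_{2n}$, and put $u_t(A)=\mathbb P(\eta_t\cap A=\emptyset)$.

Consider the function $\mathbf 1\{\eta\cap A=\emptyset\}$. A jump or branching from $x\notin A$ into $A$ replaces $A$ by $A\cup\{x\}$. A jump from $x\in A$ out of $A$ replaces $A$ by $A\setminus\{x\}$. Other jumps and branchings have no effect. Hence
$$\partial_tu_t(A)=\mathcal Gu_t(A)-\sum_{x\in A}m_x\,u_t(A),\tag{2}$$
where $\mathcal G$ generates the *dual process*. In it, endpoints annihilate when they meet and otherwise move independently at these rates:

| endpoint $y$ | to $y+1$ | to $y-1$ |
|---|---|---|
| left | $q_y$ | $p_{y-1}+r_{y-1}$ |
| right | $q_y+\ell_y$ | $p_{y-1}$ |

**Proof of Theorem 3.** We follow the method of [1], with a phase factor depending on space and time. Put $U_t(A)=u_t(A)\prod_{x\in A}\phi_x$ and $j_y=r_{y-1}-\ell_y$. The last condition in (1) gives
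$$\sum_{y\le x<z}(\dot\phi_x/\phi_x-m_x)=\tfrac12(j_y-j_z).$$
Using also the first two conditions, (2) becomes $\partial_tU=\sum_{i=1}^{2n}D_{y_i}U$, with the same operator in every coordinate:
$$Df(y)=q_y\phi_yf(y+1)+p_{y-1}\phi_{y-1}f(y-1)-\Big(q_y+p_{y-1}+\frac{\ell_y+r_{y-1}}2\Big)f(y).$$
The boundary condition is that two equal neighbouring endpoints may be deleted, and $U(\emptyset)=1$.

The function $\operatorname{Pf}[K_t(y_i,y_j)]_{i<j}$ satisfies the same equation, by the product rule. It satisfies the boundary condition because $K_t(y,y)=1$: if $y_i=y_{i+1}$, subtract row and column $i$ from row and column $i+1$. It has the same initial value, because $K_0(y_1,y_j)=K_0(y_1,y_2)K_0(y_2,y_j)$ lets us clear the first row and use induction.

To apply uniqueness, first solve (2) with the value $0$ imposed on sets having an endpoint outside $[-M,M]$. This is a finite linear system, so the Pfaffian identity holds for its solution. That solution differs from $u_t$ by at most the probability that a dual endpoint leaves $[-M,M]$. Letting $M\to\infty$ gives
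$$U_t(A)=\operatorname{Pf}[K_t(y_i,y_j)]_{i<j}$$
for weakly increasing endpoints.

Taking the endpoints $x,x+1$ for $x\in S$ gives $u_t(S)=\operatorname{Pf}\mathbf H_S$. By inclusion–exclusion,
$$\mathbb E\prod_{x\in S}\eta_t(x)=\sum_{T\subset S}(-1)^{|T|}\operatorname{Pf}\mathbf H_T=\operatorname{Pf}(\mathbf J-\mathbf H)_S.\qquad\blacksquare$$

**Proof of Theorem 1(a).** If $p+q>0$, take $\theta=(p+q)/(p+q+\ell+r)$ in Theorem 3.

If $p=q=0$, a site vacant at time $t$ has always been vacant, so its two sides are conditionally independent. Let $\pi(x)$ be the probability that $x$ is vacant. Let $\pi(y\mid x)$ be the conditional probability that $y$ is vacant given that $x$ is, taken to be $0$ if $\pi(x)=0$. Then $x_1<\dots<x_n$ are all vacant with probability
$$\pi(x_1)\prod_{i<n}\pi(x_{i+1}\mid x_i)=\det\big[\pi(x_j)-\pi(x_j\mid x_i)\mathbf 1_{i<j}\big],$$
as one sees by subtracting the last row from the others. So the vacancies are determinantal, hence Pfaffian, and inclusion–exclusion applies as before. ∎

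From now on, rates do not depend on time and there is no immigration.

## 3. A rank bound for Pfaffian processes

Fix a constant $C$. A family $(\xi_x)$ of random variables with finite moments has **property (R)** if the following holds. For all disjoint finite nonempty index sets $X,Y$ and all complex affine functions $f_y,g_y$, the matrix
$$M(F,a)=\mathbb E\Big[F\cdot g_a(\xi_a)\prod_{y\in Y\setminus\{a\}}f_y(\xi_y)\Big]\tag{3}$$
has rank at most $C|X|^2$. Its rows are indexed by the multi-affine functions $F$ of $(\xi_x)_{x\in X}$, and its columns by $a\in Y$.

Property (R) is preserved by affine changes of the individual variables and by convergence of joint moments. For $\{0,1\}$-valued variables, $F$, $f_y$ and $g_y$ are arbitrary functions.

**Lemma 4.** *If $\mathbb E\prod_{x\in S}\eta(x)=\sum_{i=1}^ca_i\operatorname{Pf}\mathbf K^{(i)}_S$ for all finite $S$, then $\eta$ has (R) with $C=2c$.*

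The proof is an infinitesimal form of the parameter count of Borodin and Rains [7]. It uses the known stability of Pfaffian processes under multiplicative functionals [8].

*Proof.* The matrix (3) is linear in the correlation functions, so it suffices to treat the linear functional $\mathbb E$ defined by one kernel $\mathbf K$. A rank bound is a closed condition. After rescaling, we may therefore assume that $f_y(\xi)=\xi+\lambda_y$ and that $Z(\lambda)=\mathbb E\prod_{y\in Y}(\eta(y)+\lambda_y)\neq0$.

Put $\lambda=0$ on $X$. For $S\subset X$,
$$v_S(\lambda):=\mathbb E\prod_{x\in S}\eta(x)\prod_{y\in Y}(\eta(y)+\lambda_y)=\operatorname{Pf}(\mathbf K+\lambda\mathbf J)_{S\cup Y}=Z(\lambda)\operatorname{Pf}\mathbf A(\lambda)_S ,$$
where $\mathbf A(\lambda)$ is the Schur complement of the $Y$ block in $(\mathbf K+\lambda\mathbf J)_{X\cup Y}$.

Thus $v=\Psi(Z,\mathbf A)$ for a polynomial map $\Psi$ of $1+\binom{2|X|}2\le2|X|^2$ variables. Column $a$ of (3) is a combination of $v=Z\,\partial_Z\Psi$ and $\partial v/\partial\lambda_a$. All these vectors lie in the image of the differential of $\Psi$ at one point. ∎

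## 4. Initial conditions with bounded gaps

**Proposition 5.** *Let the rates be constant, with $p,q>0$ and $p\ell\ne qr$. Let $t>0$, and suppose that $\eta_0$ meets every interval of $L$ sites. Then $\eta_t$ fails (R) for every $C$.*

Write $v=p+q$ and $u=u_t$. By (2), $u(A)$ is the probability that the dual process started from $A$ avoids $\eta_0$ at time $t$. We construct it by giving each endpoint its own independent walk, which is ignored after that endpoint is annihilated.

An interval $I$ of $k>L$ sites can avoid $\eta_0$ only if its two walks make at least $k-L$ inward jumps. It does avoid $\eta_0$ if they make $k$ inward jumps and no others. Inward jumps have total rate $v$, so
$$c\,\frac{(vt)^k}{k!}\le u(I)\le \mathbb P\big(\mathrm{Poisson}(vt)\ge k-L\big)\le\frac{(vt)^{k-L}}{(k-L)!}.\tag{4}$$

**Lemma 6.** *Let $I_1<\dots<I_5$ be intervals separated by single sites, with $|I_i|/n\to\alpha_i>0$. Then*
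$$u(I_1\cup\dots\cup I_5)=\prod_{i=1}^5u(I_i)\,\Big(1-n^{-2}\sum_{i=1}^4\psi(\alpha_i,\alpha_{i+1})+o(n^{-2})\Big),$$
*where*
$$\psi(\alpha,\beta)=(vt)^2\,\frac{(q+\ell)/\alpha+(p+r)/\beta}{p\alpha+q\beta}.$$

*Proof.* First consider evolutions in which some intervals merge, and partition the intervals into merged groups. To avoid $\eta_0$, the two outermost walks of a group of total length $k$ must make at least $k-L$ inward jumps. Different groups use different walks. By (4) and the exponential growth of multinomial coefficients, these evolutions contribute $O(e^{-cn})\prod_iu(I_i)$.

The remaining contribution is $\prod_iu(I_i)\cdot\mathbb P^*(\text{no touch})$. Under $\mathbb P^*$ the five intervals evolve independently, each conditioned to avoid $\eta_0$ at time $t$. A *touch* means that two living intervals become adjacent.

Fix a small $\delta>0$. Outside an event of exponentially small $\mathbb P^*$-probability:

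- each walk makes at most $\delta n$ outward jumps;
- at time $t/2$, the left and right walks of $I_i$ have net inward displacements within $\delta n$ of $qn\alpha_i/(2v)$ and $pn\alpha_i/(2v)$ respectively.

To see this, condition instead on having at least $|I_i|-L$ inward jumps. The outward jumps are then unconditioned. The number of inward jumps is exponentially concentrated near $|I_i|$. Their times are independent and uniform, and each belongs to the left walk with probability $q/v$. So the claim holds under this conditioning. By (4), passing to $\mathbb P^*$ multiplies probabilities by at most $n^{O(1)}$.

On this event all intervals are alive at time $t/2$, and no touch occurs later. Now condition on survival to $t/2$ and on displacements in the stated ranges. By the Markov property, the walks on $[0,t/2]$ are independent bridges conditioned on survival.

Take a bridge with inward rate $w$, outward rate $w'$ and displacement $d\asymp n$. It has $e$ outward jumps with probability proportional to
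$$\frac{(ww't^2/4)^e}{(d+e)!\,e!}.$$
Hence $\mathbb P(e\ge j)=O(n^{-j})$ and $\mathbb P(e=1)\sim ww't^2/(4d)$. In particular, the conditioning on survival changes probabilities by $O(n^{-3})$.

Consider the two bridges on either side of a separating site, with displacements $d_1,d_2$. Their jumps occur in uniformly random order. If there is exactly one outward jump, a touch occurs exactly when it comes first. If there are two, a touch requires one of them to be among the first two jumps, which contributes $O(n^{-3})$. The touch probability is therefore
$$(1+o(1))\,\frac{t^2}4\Big(\frac{p(q+\ell)}{d_1}+\frac{q(p+r)}{d_2}\Big)\frac1{d_1+d_2}=n^{-2}\big(\psi(\alpha_i,\alpha_{i+1})+O(\delta)+o(1)\big).$$
Different separating sites involve independent bridges. Sum over them and let $\delta\to0$. ∎

**Proof of Proposition 5.** Suppose (R) holds, and fix $k>9C+4$. Choose $k$-element sets $X_1\subset(1,2)$, $X_2\subset(2,3)$ and $X_3\subset(5,6)$ such that the $k^2$ midpoints $(y+z)/2$, for $(y,z)\in X_2\times X_3$, are distinct. To each pair $(y,z)$ assign $k$ distinct numbers $a$ very close to its midpoint. The matrix
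$$M_n\big((x,y,z),a\big)=u\big([0,7n]\setminus\{\lfloor nx\rfloor,\lfloor ny\rfloor,\lfloor na\rfloor,\lfloor nz\rfloor\}\big)$$
is a submatrix of (3) with $|X|=3k$, $f(\xi)=1-\xi$ and $g=1$. Its rank is at most $9Ck^2$.

Let $I_1,\dots,I_5$ be the five intervals in an entry. The sets $I_1,I_2,I_5$ and the number $d=|I_3|+|I_4|$ depend only on the row. Divide each row by $u(I_1)u(I_2)u(I_5)(2vt)^d/d!$. By (4), the prefactor in Lemma 6 becomes
$$n^{O(1)}2^{-d}\binom d{|I_3|}=\exp\big(-n\,h_{yz}(a)+o(n)\big),$$
where $h_{yz}\ge0$ is continuous and vanishes only at $(y+z)/2$.

If the numbers $a$ are close enough to their midpoints, the pair assigned to $a$ strictly minimises $h_{yz}(a)$. Divide column $a$ by the exact prefactor for that pair. Entries outside the $k^2$ diagonal blocks are now exponentially small. The block of $(y,z)$ has entries $1-n^{-2}\Psi_{yz}(x,a)+o(n^{-2})$, where
$$\Psi_{yz}(x,a)=\psi(x,y-x)+\psi(y-x,a-y)+\psi(a-y,z-a)+\psi(z-a,7-z).$$
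Subtract the blocks of ones, which have total rank $k^2$, multiply by $n^2$ and pass to the limit. This gives
$$\sum_{y,z}\operatorname{rank}\Psi_{yz}\le(9C+1)k^2 .$$

On the other hand,
$$\psi(\alpha,\beta)=\frac{(vt)^2}p\Big(\frac{p+r}{\alpha\beta}+\frac{p\ell-qr}{\alpha(p\alpha+q\beta)}\Big).$$
Since $p\ell\ne qr$, each $\Psi_{yz}$ is a nonsingular Cauchy matrix with rescaled rows, plus a matrix of rank at most $3$. So $k-3\le9C+1$, a contradiction. ∎

## 5. The trail of a fast front

In Sections 5–7 we assume that $r_x>0$ for all $x$, together with the following hypothesis.

**(H)** *There are $C$ and $t>0$ such that, for every $x\in\mathbb Z$, some initial condition with rightmost particle at $x$ gives an $\eta_t$ with property (R).*

We first turn information at the fixed time $t$ into information about powers of $\mathcal L$. Fix a site $b$. Let $\mathbb E_n$ refer to the initial condition in (H) with rightmost particle at $b-n$. Let $T$ be the first time $b$ is occupied, and put $h_n(s)=\mathbb P_n(T\le s)$ and $\varepsilon=t/n$.

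**Lemma 7.** *Let $F$ be a local function that vanishes unless there is a particle to the right of $b$. Suppose that, for every $\zeta$ with rightmost particle at $b$, we have $\mathcal L^jF(\zeta)=0$ for $j<m$ and $\mathcal L^mF(\zeta)=c$. Then, as $n\to\infty$,*
$$\mathbb E_nF(\eta_t)=h_n(t)\,\varepsilon^m\,(c+o(1)).$$

*Proof.* The rightmost particle is a birth–death chain with rates $p_x+r_x$ and $q_x$. Let $\Lambda$ bound its total rate, and let $\Pi=\prod_{b-n\le x<b}(p_x+r_x)$. Uniformisation at rate $\Lambda$ gives
$$h_n(s)=e^{-\Lambda s}\,\Pi\,\frac{s^n}{n!}\,g_n(s),$$
where $g_n$ is a power series with nonnegative coefficients and $g_n(0)=1$.

The passage times from $x$ to $x+1$ are independent, with possibly defective densities at most $p_x+r_x$. So $h_n(s)\le\Pi s^n/n!$, and $1\le g_n(s)\le e^{\Lambda s}$. Being convex, the $g_n$ are uniformly Lipschitz on $[0,t]$.

It follows that $h_n(t-\varepsilon w)/h_n(t)\to e^{-w}$ for $w\ge0$, with the bound $e^{\Lambda t}e^{-w}$. Hence
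$$\mathbb E_n[(t-T)^j;\,T\le t]\sim j!\,\varepsilon^jh_n(t)\qquad\text{for every }j.$$
Since $\mathcal L^{m+1}F$ is bounded, $\mathbb E_\zeta F(\eta_s)=cs^m/m!+O(s^{m+1})$ uniformly in $\zeta$. Apply the strong Markov property at $T$. ∎

A particle moving right from $x$ leaves that site occupied with probability $\rho_x=r_x/(p_x+r_x)$. This suggests the following basis for signed measures at site $x$:
$$\circ=\text{the point mass at }0,\qquad\bullet=\text{Bernoulli}(\rho_x).$$
Such products of vacuum and Bernoulli measures appear in the study of shocks [9, 10]. The dual basis of functions is $B_x=\eta(x)/\rho_x$, which detects $\bullet$, and $V_x=1-B_x$, which detects $\circ$. Put
$$\kappa_x=\frac{p_x}{r_x},\qquad\delta_x=\frac{p_x\ell_x-q_xr_x}{p_x+r_x},\qquad\tau_x=\kappa_{x-1}\delta_x .$$

The part of the generator acting on the bond $(x-1,x)$ has the off-diagonal entries below. They are found by differentiating the expectations of $B_{x-1}$, $B_x$ and $B_{x-1}B_x$.

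| from \ to | $\circ\circ$ | $\circ\bullet$ | $\bullet\circ$ | $\bullet\bullet$ |
|---|---|---|---|---|
| $\circ\circ$ | – | $0$ | $0$ | $0$ |
| $\circ\bullet$ | $q_x+\delta_x/\rho_{x-1}$ | – | $-\delta_x/\rho_{x-1}$ | $\ell_x/\rho_{x-1}$ |
| $\bullet\circ$ | $p_{x-1}$ | $0$ | – | $r_{x-1}/\rho_x$ |
| $\bullet\bullet$ | $\tau_x$ | $p_{x-1}-\kappa_{x-1}\ell_x$ | $q_x-\kappa_xr_{x-1}-\tau_x$ | – |

The weight of a flip of a single site is the sum of the contributions from its two bonds. In particular, the flip ${\bullet}{\bullet}{\bullet}\to{\bullet}{\circ}{\bullet}$ at $x$ has weight
$$\omega_x=p_x+q_x-\kappa_x(r_{x-1}+\ell_{x+1})-\tau_x .\tag{5}$$

Call $x$ a **defect** if $(\omega_x,\tau_x)\ne(0,0)$. There are no defects exactly when the trail $\cdots{\bullet}{\bullet}{\bullet}\cdots$ is a stationary measure. This is the meaning of the conditions in Theorems 1 and 2.

We compute $\mathcal L^mF(\zeta)$ in a finite window large enough for its boundary to play no role. Let $Q$ be the matrix of the generator in the basis of words in $\circ,\bullet$. Then
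$$\mathcal L^mF(\zeta)=\sum_{w_0,\dots,w_m}\zeta(w_0)\,Q(w_0,w_1)\cdots Q(w_{m-1},w_m)\,w_m(F),$$
where $\zeta(w_0)$ is the coefficient of $w_0$ in the point mass at $\zeta$. We call a nonzero term a *history* of length $m$.

Let $\zeta$ have its rightmost particle at $b$. Then $w_0$ equals $\circ$ to the right of $b$, and the words with $\bullet$ at $b$ have total coefficient $1/\rho_b$. The first flip of a site $j>b$ is called an *advance*. By the table, it changes only $j$, occurs while $j-1$ is $\bullet$ and $j+1$ is $\circ$, and has weight $r_{j-1}/\rho_j$.

## 6. Defects with bounded gaps

**Proposition 8.** *Under (H), the defects cannot contain an infinite increasing sequence with bounded gaps.*

*Proof.* Let $\Gamma_j$ be the partial sums of independent mean-one exponential variables.

**Step 1.** *If $Z$ is a finite set of defects with mutual distances at least $4$, and $a\ge\max Z+2$, then $(\Gamma_{a-x})_{x\in Z}$ has (R).*

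Take $b=\min Z-3$. For $x\in Z$, choose $c_x\in\{0,1\}$ with $\gamma_x:=\omega_x+c_x\tau_x\ne0$. For $S\subset Z$ put
$$G=B_a\prod_{x\in Z}(B_{x-1}+c_xV_{x-1})B_{x+1},\qquad F_S=G\prod_{x\in S}V_x .$$
A history for $F_S$ contains $a-b$ advances. For each $x\in S$, it also contains a step turning $x$ to $\circ$ after the advance at $x+1$. Its length is therefore at least $m=a-b+|S|$.

At length $m$ there are no other steps. The step for $x\in S$ starts from ${\bullet}{\bullet}{\bullet}$, and it cannot change $x+1$ because of the factor $B_{x+1}$. It flips either $x$ alone or both $x-1$ and $x$. These two choices contribute $\gamma_x$ in total.

List $S$ as $x_1>\dots>x_k$, and insert the corresponding steps among the advances in this order. The $j$-th has $a-x_j+j-1$ possible positions. Moreover,
$$\prod_{j=1}^k(a-x_j+j-1)=\mathbb E\prod_{x\in S}\Gamma_{a-x},$$
because size-biasing a gamma variable raises its shape parameter by one. Thus
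$$\mathcal L^mF_S(\zeta)=c\,\mathbb E\prod_{x\in S}\gamma_x\Gamma_{a-x},$$
with $c>0$ independent of $S$ and $\zeta$. Lemma 7 gives
$$\frac1{c\,h_n(t)\,\varepsilon^{a-b}}\;\mathbb E_n\Big[\Big(G\prod_{x\in S}\frac{V_x}{\varepsilon\gamma_x}\Big)(\eta_t)\Big]\longrightarrow\mathbb E\prod_{x\in S}\Gamma_{a-x}.$$
The function $G$ is a product of one-site functions at sites outside $Z$. So every matrix (3) for the gamma variables is a limit of scalar multiples of submatrices of (3) for $\eta_t$, with the same set $X$. This proves Step 1.

**Step 2: a Gaussian limit.** Suppose the sequence in the statement exists. Fix $N$ with $2^N>CN^2$, and put $J=N+2^N$.

Given $d$, for large $L$ we can choose $a$ and $Z$ so that, for each $j\le J$, the set $Z$ contains $d$ defects with $a-x=jL+O(1)$. For these defects, $(\Gamma_{a-x}-(a-x))/\sqrt L\to W_j$ as $L\to\infty$, with all joint moments, where $W$ is a standard Brownian motion. So the family consisting of $d$ identical copies of each of $W_1,\dots,W_J$ has (R).

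Complex polynomials factor into affine functions, and $d$ is arbitrary. Hence, for all polynomials $P_1,\dots,P_J$, the $2^N\times2^N$ matrix
$$\mathbb E\Big[W_j\prod_{i\in S}W_i\prod_{i=1}^JP_i(W_i)\Big],\qquad S\subset\{1,\dots,N\},\quad N<j\le J,$$
is singular.

**Step 3: a contradiction.** Polynomials are dense in $L^s$ of a Gaussian measure for every finite $s\ge1$ [11, Chapter 2]. By Hölder's inequality, the matrix remains singular for continuous compactly supported $P_i$. Let these approximate finite sums of weighted point masses. We find that, for all finite $E_1,\dots,E_J\subset\mathbb R$, the matrix
$$\sum_{w\in E_1\times\dots\times E_J}w_j\prod_{i\in S}w_i\;\exp\Big(-\frac12\sum_{i<J}(w_{i+1}-w_i)^2\Big)\tag{6}$$
is singular.

List the subsets of $\{1,\dots,N\}$ as $S_{N+1},\dots,S_J$. For a large number $R$, put
$$w^{(k)}_i=kR+\mathbf 1\{i\in S_k\cup\{k\}\},\qquad E_i=\{w_i^{(k)}:N<k\le J\}.$$
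The terms $w=w^{(k)}$ in (6) have exponential factors $c_k>0$ that do not depend on $R$. They sum to a matrix $A(R)$ that is polynomial in $R$. Every other term has an increment of size at least $R-1$, so it is $O(e^{-R^2/3})$.

The matrix $A(0)$ has entries $c_j\mathbf 1\{S\subset S_j\}$. It is triangular in a suitable order, and invertible. So $\det A(R)$ is a nonzero polynomial, and (6) is invertible for large $R$. This is a contradiction. ∎

## 7. A defect followed by a long gap

**Proposition 9.** *Assume (H), and let $p_x>0$ for all $x$. There is $M=M(C)$ such that no defect is followed by $M$ consecutive non-defects.*

*Proof.* Suppose that $0$ is a defect and $1,\dots,M$ are not. We choose $M$ at the end, larger than the length of every history considered.

Since $\kappa_j>0$, we have $\delta_j=\omega_j=0$ for $1\le j\le M$. Such a site flips only on its own, and only when a neighbour carries the opposite letter. If just its left neighbour does, the weight is $r_{j-1}/\rho_j$ for $\circ\to\bullet$ and $\kappa_jr_{j-1}$ for $\bullet\to\circ$. Both are positive.

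Take $b=-2$. For $0<x<y<z<a$, put
$$F=G\,V_xB_yV_zB_a,\qquad G=\begin{cases}B_{-1}&\text{if }\omega_0\ne0,\\ V_{-1}&\text{if }\omega_0=0.\end{cases}$$

**Step 1: the shortest histories.** For $j\ge0$, let $I_j$ be the number of unequal adjacent pairs of letters in $[j,\infty)$. It starts at $0$. Since the final word is $\circ$ far to the right, $I_j$ ends at a value at least
$$n_j=\#\big(\{x,y,z,a\}\cap[j,\infty)\big).$$
Flips to the right of $j$ cannot increase $I_j$. A flip of $j$ raises it by one if $j$ agreed with $j+1$, and lowers it by one otherwise. So $j$ flips at least $n_j$ times. Counting also the advance at $-1$, every history has length at least
$$m_0=x+y+z+a+5 .$$

Consider a history of length at most $m_0+1$. Each site $j\ge0$ flips at most $n_j+1$ times, so every flip of $j$ raises $I_j$. At the first three flips of site $0$, site $1$ therefore carries $\circ,\bullet,\circ$. Hence site $-1$ is $\bullet$ at the first and third of them.

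If site $-1$ does not change in between, the second flip of $0$ has weight $\omega_0$. Otherwise $-1$ changes exactly twice: once together with the second flip of $0$, and once in an *extra step*. The length is then $m_0+1$, and there are two possibilities.

1. The second flip is ${\bullet}{\bullet}\to{\circ}{\circ}$, and the extra step restores $-1$ before the third flip. The two steps have combined weight $\tau_0r_{-2}/\rho_{-1}$.
2. The extra step turns $-1$ to $\circ$ between the first and second flips, and the second flip is ${\circ}{\bullet}\to{\bullet}{\circ}$. The combined weight is $-(\omega_{-1}+\tau_{-1})\delta_0/\rho_{-1}$.

If $\omega_0\ne0$, put $m=m_0$; there is no extra step. If $\omega_0=0$, put $m=m_0+1$; the extra step is compulsory. In that case $\tau_0\neq0$, and we let $\gamma$ be the ratio of the weight in 2 to the weight in 1. In both cases there is no history shorter than $m$.

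In a history of length $m$, each $j\geq0$ flips exactly $n_j$ times. So $I_j$ never decreases, and it equals the number $N_j$ of flips of $j$ so far. The flips therefore come in an order that keeps $N_j-N_{j+1}\in\{0,1\}$ for all $j\ge0$. Call such an order *admissible*.

Every admissible order is realised, and the weights of the flips at sites $j\geq1$ do not depend on it. The first and third flips of $0$ have weight $r_{-1}/\rho_0$. By the choice of $G$, the fourth has weight $\omega_0$ if $\omega_0\ne0$, and $\tau_0$ otherwise. Therefore
$$\mathcal L^mF(\zeta)=c_{xyz}\,c'_a\,P_{xyz}(a),\qquad c_{xyz}\,c_a'\ne0,\tag{7}$$
independently of $\zeta$. Here $P_{xyz}(a)$ counts admissible orders. When $\omega_0=0$, it counts them with the extra step inserted, giving type 2 the weight $\gamma$.

**Step 2: degrees.** The number of steps that are not advances is $d=x+y+z+3+\mathbf 1\{\omega_0=0\}$. The advances at $z+2,\dots,a$ may be inserted anywhere, in order, after the advance at $z+1$. Hence
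$$P_{xyz}(a)=\sum_{i=0}^d\beta_i\binom{a-z-1+i}i,$$
where $\beta_i$ is the weighted count, for $a=z+1$, of orders with $i$ steps after the last advance. So $P_{xyz}$ is a polynomial, of degree exactly $d$ if $\beta_d\ne0$.

Let $g>0$ be the number of admissible orders in which all advances come first. If $\omega_0\ne0$, then $\beta_d=g$. If $\omega_0=0$, then
$$\beta_d=g\,\big(e(x,y,z)+\gamma\big).$$
Here $e$ is the mean number of positions for a type 1 step in these orders. A type 2 step has exactly one position, immediately after the last advance.

The number $e$ does not depend on the rates, and $e\to\infty$ as $z\to\infty$ with $x,y$ fixed. Indeed, the second flips occur in the order $0,\dots,z$, and the $s=x+y+2$ third and fourth flips are inserted among them. At least $\binom{z-y-1+s}s$ insertions are admissible. Only $O(z^{s-1})$ of them put the third flip of $0$ within a given bounded distance of the second.

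**Step 3: rank.** Fix $k>9C+1$. Choose $k$-element sets $X_1<X_2<X_3$ of positive integers such that:

- all $k^3$ sums $x+y+z$ are distinct;
- for each $(x,y)\in X_1\times X_2$, the map $z\mapsto e(x,y,z)$ is injective on $X_3$.

This is possible by taking $X_2$ widely spaced and then $X_3$ rapidly increasing. The choice depends only on $k$.

For each $(x,y)$, at most one $z$ gives $\beta_d=0$. So at least $k^2(k-1)$ of the polynomials $P_{xyz}$ are nonzero and have distinct degrees. They remain linearly independent on any $3\max X_3+5$ integers $a>\max X_3$. Fix such a set of integers, and take $M$ larger than all the resulting values of $m_0+1$.

The matrix $\mathbb E_nF(\eta_t)$, with rows $(x,y,z)$ and columns $a$, is a submatrix of (3) with $|X|=3k$. By (7) and Lemma 7, it converges to $(P_{xyz}(a))$ after its rows and columns are rescaled. Hence $k^2(k-1)\le9Ck^2$, a contradiction. ∎

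## 8. Proofs of the main theorems

**Proof of Theorem 2.** The implication (i)⇒(ii) is trivial. The implication (iii)⇒(i) is Theorem 3 with $\theta_x=p_x/(p_x+r_x)$.

Assume (ii). By Lemma 4, (H) holds with $C=2$. If there were a defect, Proposition 9 would give an infinite increasing sequence of defects with gaps at most $M$, contrary to Proposition 8. So there are no defects.

Now $\tau_x=0$ gives $p_x\ell_x=q_xr_x$. Then $p_x=\kappa_xr_x$ and $q_x=\kappa_x\ell_x$, and (5) reads
$$0=\kappa_x(r_x+\ell_x-r_{x-1}-\ell_{x+1}).$$
This is (iii). ∎

**Proof of Theorem 1(b).** By reflection, assume $qr>p\ell$. Then $r>0$ and $\tau_x\le0$, so (5) gives
$$\omega_x=\frac{qr-p\ell}r-\tau_x>0 .$$
Every site is therefore a defect.

Suppose that the correlation functions of $\eta_t$ are a finite combination of Pfaffians. By Lemma 4, $\eta_t$ has (R) for some $C$. For this $C$ and $t$, the set of initial conditions giving (R) is translation invariant. It is also closed in the product topology, by the Feller property.

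Suppose first that $\eta_0$ has particles followed on the right by arbitrarily long empty intervals. This includes every finite nonempty $\eta_0$. Then some limit of translates of $\eta_0$ has a rightmost particle. The translates of that limit establish (H), contrary to Proposition 8.

Otherwise $\eta_0$ has bounded gaps on a right half-line. Then some limit of its translates meets every interval of a fixed length. When $p,q>0$, this contradicts Proposition 5. ∎

**Scope.** When $pq=0$ and $p\ell\ne qr$, the proof does not cover every infinite initial condition; it omits, for example, the fully occupied one. No converse to Theorem 3 is claimed for time-dependent rates or with immigration.
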